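# The Exact Complexity of Conditional Value-at-Risk for Mean Payoff in Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of deciding whether a Markov decision process has a strategy whose multi-dimensional mean payoff meets given bounds on expectation, value-at-risk (VaR) and conditional value-at-risk (CVaR). This problem was known to be NP-hard and in EXPSPACE. We prove that it is complete for the existential theory of the reals, already for CVaR constraints alone. With at most one constraint of each type per dimension, it is NP-complete in every fixed dimension $d\ge2$. Without CVaR constraints and with $d$ in the input, it is NP-complete, which settles the complexity of percentile queries. We also refute the conjecture of Křetínský and Meggendorfer that the VaRs arising from CVaR constraints have polynomial size.

## 1 Introduction

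**Markov decision processes (MDP)** model systems in which a controller interacts with chance. The long-run quality of an execution is commonly measured by its *mean payoff*, the average reward per step. When several resources are tracked, a strategy induces a random vector of mean payoffs.

**Risk constraints** restrict the lower tail of this vector in each dimension. The *value-at-risk* $\mathrm{VaR}_p$ is the $p$-quantile. The *conditional value-at-risk* $\mathrm{CVaR}_p$ is the average over the worst fraction $p$ of the outcomes.

Křetínský and Meggendorfer [9] studied conjunctions of lower bounds on expectation, VaR and CVaR, with at most one bound of each type per dimension. We call such queries *simple*. They solved the one-dimensional case in polynomial time. For multi-dimensional mean payoff they proved NP-hardness, membership in PSPACE without VaR constraints, and membership in EXPSPACE in general. They conjectured that the relevant VaRs have polynomial size, and expected this to give NP-completeness for CVaR queries and an algorithm that is exponential only in the dimension.

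**Our contribution.** We close these gaps.

- The general problem is complete for $\exists\mathbb R$, the class defined by the existential theory of the reals. Hardness needs only CVaR constraints and two distinct reward functions.
- Simple queries are NP-complete in every fixed dimension $d\ge2$. One CVaR constraint together with one expectation constraint is already NP-hard, and so are two CVaR constraints.
- Queries with VaR constraints, with or without expectation constraints, are NP-complete. Previously, only an exponential algorithm was known and NP-hardness was open.
- The conjecture is false. A query can force a VaR to be a rational with exponentially many bits, or an algebraic number of exponential degree.

We also classify the queries that have many constraints per dimension. Theorem 4 gives the full statement.

### 1.1 Related work

**Expectation and quantiles.** We use the flow characterizations of multi-dimensional mean payoff from [3, 5]. Conjunctions of VaR constraints, also called percentile queries, are solved in [5, 16] in time exponential in the number of constraints. NP-hardness was known when an additional *joint* probability constraint is allowed [5, Thm. 6.4]. Our VaR reduction borrows from there the idea of choosing between complementary valuations by a fair coin. Carathéodory's theorem is a familiar way to bound the number of strategies that must be mixed; see [10].

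**CVaR.** The closest work is [9]. From it we take the guessing of VaRs and the averaging inside end components. Its PSPACE proof already passes through the existential theory of the reals, so our $\exists\mathbb R$ upper bound is new in that it covers VaR constraints. Later work treats CVaR of accumulated weights [12, 15] and of one-step costs in the long run [19]. To our knowledge, the bounds of [9] have not been improved.

**Non-convex optimization.** A single product term makes linear programming NP-hard [11, 14], and linear programs whose matrix depends on a parameter are NP-complete [2]. As in [11, 14], we use a quadratic inequality to force a point to be a vertex. Those reductions may use arbitrarily many linear constraints, whereas we have only an MDP and two inequalities. We therefore build a Klee–Minty cube [8] into the MDP. That all vertices of this cube survive a planar projection is shown in [7]. MDP with a similar layered structure appear in lower bounds for policy improvement [13].

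## 2 Preliminaries

### 2.1 Basic definitions

We write $[n]=\{1,\dots,n\}$ and $u^+=\max(u,0)$. The $i$-th unit vector is $e_i$, and vectors are compared componentwise. Input numbers are rationals in binary.

**Markov decision processes.** An MDP consists of finite sets $S$ of states and $A$ of actions, an initial state $s_0$, and transition probabilities $\Delta(a,s)$. Each action $a$ is available in exactly one state $s_a$. The set of actions available in $s$ is $\mathrm{Av}(s)\neq\emptyset$. Strategies may use randomization and unbounded memory. A strategy induces a probability measure $\mathbb P$ on runs.

**End components.** An end component is a non-empty set of actions, together with their states, that is closed under successors and strongly connected. The maximal end components (MECs) are disjoint and computable in polynomial time. For a MEC $C$, let $\Omega_C$ be the event that eventually only actions of $C$ are played. Under every strategy, these events partition the runs up to a null set.

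**Complexity.** The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the truth of existential sentences over the ordered field $\mathbb R$. We have $\mathrm{NP}\subseteq\exists\mathbb R\subseteq\mathrm{PSPACE}$ [4]. Existential sentences with a fixed number of variables and polynomially bounded degrees are decidable in polynomial time [17].

We reduce from three problems.

- *Partition* (NP-complete [6]): given positive integers $w_1,\dots,w_n$, is there $\chi\in\{\pm1\}^n$ with $w\cdot\chi=0$?
- *Set Splitting* (NP-complete [6]): given a non-empty family $\mathcal T$ of non-empty subsets of $[n]$, is there $\chi\in\{\pm1\}^n$ that is non-constant on every $T\in\mathcal T$?
- *ETR-INV* ($\exists\mathbb R$-complete [1]): given equations of the forms $x=1$, $x+y=z$ and $xy=1$, is there a solution with all variables in $[\frac12,2]$?

### 2.2 Mean payoff and flows

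Let $r:S\to\mathbb Q^d$ be a reward function. The mean payoff of a run $s_1a_1s_2a_2\cdots$ is the vector $X$ with
$$X_j=\liminf_{T\to\infty}\frac1T\sum_{t=1}^T r_j(s_t).$$

For a MEC $C$, let $F_C$ be the polytope of probability vectors $(x_a)_{a\in C}$ that satisfy the *recurrent flow* equations
$$\sum_{a\in C}x_a\Delta(a,s)=\sum_{a\in C\cap \mathrm{Av}(s)}x_a\qquad(s\in C).\tag{1}$$
We put $r(x)=\sum_a x_a\,r(s_a)$. A *transient flow* consists of numbers $y_a,y_s\ge0$, with $y_s=0$ for states outside the MECs, such that
$$\mathbb 1_{s_0}(s)+\sum_{a\in A}y_a\Delta(a,s)=\sum_{a\in\mathrm{Av}(s)}y_a+y_s\qquad(s\in S).\tag{2}$$

**Proposition 1** ([3, Sec. 4], [5, Secs. 4–5]).

(a) *For every strategy there is a transient flow with $\mathbb P[\Omega_C]=\sum_{s\in C}y_s$ for all MECs $C$.*

(b) *For every transient flow there is a strategy with a randomized stopping rule that stops almost surely, and stops in $s$ with probability $y_s$.*

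(c) *For every $x\in F_C$ and every starting state in $C$, some strategy stays in $C$ and makes the action frequencies converge to $x$ almost surely. In particular, $X=r(x)$ almost surely.*

We also need the following standard converse of (c).

**Lemma 2.** *Under every strategy, almost every run in $\Omega_C$ satisfies $X\le r(x)$ for some $x\in F_C$.*

*Proof.* For each state $s$, the variables $\mathbb 1[s_{t+1}=s]-\Delta(a_t,s)$ are bounded martingale differences, so their averages tend to $0$ almost surely. Hence, for almost every run in $\Omega_C$, every accumulation point $x$ of the empirical action frequencies lies in $F_C$. Along the corresponding subsequence the average reward tends to $r(x)$. This bounds the limit inferior in every dimension. ∎

## 3 Risk measures and problem statement

Let $Y$ be a bounded random variable and $p\in(0,1)$. As in [9], we define
$$v=\mathrm{VaR}_p(Y)=\sup\{u:\mathbb P[Y\le u]\le p\},\qquad \mathrm{CVaR}_p(Y)=\tfrac1p\Big(\mathbb E[Y\,\mathbb 1_{Y<v}]+(p-\mathbb P[Y<v])\,v\Big),$$
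and $\mathrm{CVaR}_1=\mathbb E$. Then
$$\mathrm{VaR}_p(Y)\ge c\iff \mathbb P[Y\ge c]\ge1-p.\tag{3}$$
The formula of Rockafellar and Uryasev [18] states that
$$\mathrm{CVaR}_p(Y)=\max_{t\in\mathbb R}\Big(t-\tfrac1p\,\mathbb E[(t-Y)^+]\Big),\tag{4}$$
with the maximum attained at $t=\mathrm{VaR}_p(Y)$.

For calculations we use
$$L_p(Y)=p\cdot\mathrm{CVaR}_p(Y)=\int_0^p\mathrm{VaR}_u(Y)\,du,$$
which sums value times probability over the lowest mass $p$. The integrand is non-decreasing. Therefore $L_p(Y)\le p\,\mathbb E[Y]$, and for $p<1$ equality holds only if $Y$ is almost surely constant.

**Example 3.** Suppose that $s_0$ has two actions $a$ and $b$. With probability $\frac12$, each leads to a MEC in which any mean payoff $\lambda\in[0,1]$ can be chosen. Otherwise, $a$ leads to an absorbing state with reward $1$, and $b$ leads to one with reward $0$. If $a$ is played with probability $x$, the lower half of the distribution consists of mass $\frac{1-x}2$ at $0$ and mass $\frac x2$ at $\lambda$. Thus $\mathrm{CVaR}_{1/2}=x\lambda$.

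In one dimension we would simply take $\lambda=1$. A second dimension can penalize large $\lambda$, and then CVaR multiplies two unknowns. △

A *query* consists of an MDP, a reward function of dimension $d$, and a list of constraints of the forms
$$\mathbb E[X_j]\ge c,\qquad \mathrm{VaR}_p(X_j)\ge c,\qquad \mathrm{CVaR}_p(X_j)\ge c.$$
Each constraint has its own $j\in[d]$, $p\in(0,1)$ and $c$. We write $m$ for the number of constraints and $k$ for the number of CVaR constraints. The problem is to decide whether some strategy, called a *witness*, satisfies all constraints.

For $\mathrm{crit}\subseteq\{\mathbb E,\mathrm{VaR},\mathrm{CVaR}\}$, let $\mathrm{MDP}^{\mathrm{crit}}$ denote the restriction to simple queries with constraint types in $\mathrm{crit}$. These are the multi-dimensional mean-payoff problems of [9].

**Theorem 4.** *The problem has the following complexity.*

| | $d=1$ | fixed $d\ge2$ | $d$ in the input |
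|---|---|---|---|
| $k=0$ | P | P | NP-complete |
| fixed $k\ge1$ | P | NP-complete | NP-complete |
| $k$ in the input | NP-complete | $\exists\mathbb R$-complete | $\exists\mathbb R$-complete |

*For simple queries:*

1. *If $\mathrm{CVaR}\in\mathrm{crit}$, then $\mathrm{MDP}^{\mathrm{crit}}$ is $\exists\mathbb R$-complete, and it is NP-complete for every fixed $d\ge2$.*
2. *$\mathrm{MDP}^{\{\mathrm{VaR}\}}$ and $\mathrm{MDP}^{\{\mathbb E,\mathrm{VaR}\}}$ are NP-complete.*

The three polynomial entries are essentially known [5, 9]. We include their short proofs.

## 4 Single dimension

The upper bounds in one dimension follow the method of [9].

**Proposition 5.** *For $d=1$ the problem is in NP, and it is in P for fixed $k$.*

*Proof.* Compute $g_C=\max_{x\in F_C}r(x)$ for every MEC by linear programming. Given a witness, Proposition 1 yields a strategy with the same probabilities $\mathbb P[\Omega_C]$ and with $X=g_C$ almost surely on $\Omega_C$. By Lemma 2, (3) and (4), this strategy is again a witness. Each of its VaRs is one of the numbers $g_C$.

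For each CVaR constraint, choose $t$ in (4) among these numbers. All constraints then become linear in the probabilities $\mathbb P[\Omega_C]=\sum_{s\in C}y_s$, and together with (2) they form a linear program. The query has a witness iff one of these at most $|S|^k$ programs is feasible. ∎

The lower bound uses two gadgets, which we reuse in Section 5.1.

**The selector.** From $s_0$, the MDP moves uniformly to one of $n$ states. The $i$-th of them has two actions, labelled by the vectors $ne_i$ and $-ne_i$. Let $Z$ be the label of the action played. As the strategy varies, $x=\mathbb E[Z]$ ranges exactly over $[-1,1]^n$. For every affine function $f$ we have $\mathbb E[f(Z)]=f(x)$.

**Perturbations.** Call an affine function on $\mathbb R^n$ *small* if its absolute value is at most $\frac14$ at all points $\pm ne_i$, and hence on $[-1,1]^n$. Given small $\alpha,\beta,\gamma$, put $\pi_0=0$ and
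$$\begin{aligned}\pi_{-2}&=\alpha+\tfrac\beta2-\gamma,&\pi_{-1}&=-2\alpha-\tfrac\beta2+\gamma,\\ \pi_{2}&=-\alpha-\tfrac\beta2-\gamma,&\pi_{1}&=2\alpha+\tfrac\beta2+\gamma.\end{aligned}$$
These functions have absolute value at most $\frac78$ at the labels, and they satisfy
$$\sum_o\pi_o=0,\qquad\sum_o o\,\pi_o=-\beta,\qquad\pi_{-2}+\pi_{-1}=-\alpha,\qquad-2\pi_{-2}-\pi_{-1}=\gamma-\tfrac\beta2.\tag{5}$$

**Theorem 6.** *For $d=1$ the problem is NP-hard, even with CVaR constraints only.*

*Proof.* Consider a system $|\alpha_b(x)|+\gamma_b(x)\ge0$, $b\in[B]$, over $x\in[-1,1]^n$, where $\alpha_b$ and $\gamma_b$ are affine. Partition is the special case consisting of $|x_i|-1\ge0$ for all $i$ and $\pm w\cdot x\ge0$. After scaling, all $\alpha_b,\gamma_b$ are small. Let $\pi_{b,o}$ be the perturbations for $(\alpha_b,0,\gamma_b)$.

Start with the selector. For $b\in[B]$ and $o\in\{\pm1,\pm2\}$, the action labelled $Z$ leads with probability $\frac{1+\pi_{b,o}(Z)}{4(B+1)}$ to an absorbing state with reward $5b+o$. These four states form *block* $b$. The remaining probability $\frac1{B+1}$ goes to an absorbing state with reward $5B+5$.

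Fix a strategy and evaluate all affine functions at $x=\mathbb E[Z]$. By (5), block $b$ has probability $\frac1{B+1}$ and conditional mean $5b$. Within the block, the negative offsets $o$ have mass $\frac{2-\alpha_b}4$ and contribute $\frac{-3+\gamma_b}4$.

To obtain the lower half of the block, we add mass $\alpha_b/4$ at offset $1$ if $\alpha_b\ge0$, and remove mass $|\alpha_b|/4$ at offset $-1$ otherwise. Enough mass is available, because $1+\pi_{b,\pm1}\ge\frac14\ge|\alpha_b|$. Either change adds $|\alpha_b|/4$.

The blocks are ordered by value. So, for $p_b=\frac{b-1/2}{B+1}$,
$$(b-\tfrac12)\,\mathrm{CVaR}_{p_b}(X)=\sum_{b'<b}5b'+\frac{5b}2+\frac{-3+\gamma_b+|\alpha_b|}4=\frac{10b^2-3}4+\frac{|\alpha_b|+\gamma_b}4 .$$
Thus $\mathrm{CVaR}_{p_b}(X)\ge\frac{10b^2-3}{4b-2}$ holds iff $x$ satisfies the $b$-th inequality. ∎

## 5 Multiple dimensions

We prove three lower bounds and then the matching upper bounds.

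### 5.1 ∃ℝ-hardness of CVaR queries

We now place a MEC in the middle of each block. The second dimension pins down its value, and the first performs a multiplication as in Example 3.

**Theorem 7.** *The problem is $\exists\mathbb R$-hard for $d=2$ with CVaR constraints only. Moreover, $\mathrm{MDP}^{\{\mathrm{CVaR}\}}$ is $\exists\mathbb R$-hard.*

*Proof.* Take an ETR-INV instance, map $[\frac12,2]$ affinely onto $[-1,1]$, and write each equation as two inequalities. This gives a system
$$\alpha_b(x)\,\beta_b(x)+\gamma_b(x)\ge0\quad(b\in[B]),\qquad x\in[-1,1]^n,\tag{6}$$
with affine $\alpha_b,\beta_b,\gamma_b$. Divide $\alpha_b,\beta_b$ by a suitable positive integer $N$, and $\gamma_b$ by $N^2$, so that all are small. Let $\pi_{b,o}$ be the associated perturbations.

**The MDP.** Start with the selector. For $b\in[B]$ and $o\in\{-2,\dots,2\}$, the action labelled $Z$ leads to outcome $(b,o)$ with probability $\frac{1+\pi_{b,o}(Z)}{5(B+1)}$. The five outcomes with index $b$ form block $b$.

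- For $o\ne0$, the outcome is an absorbing state with reward $(5b+o,\,5b-o)$.
- Outcome $(b,0)$ is a state of a two-state MEC $C_b$. Its states have rewards $(5b+1,5b-1)$ and $(5b-1,5b+1)$. In each of them one may stay or move to the other.

The remaining probability $\frac1{B+1}$ goes to an absorbing state with reward $(5B+5,5B+5)$. Every block has probability $\frac1{B+1}$ under every strategy, and the blocks are ordered by value in both dimensions.

**The constraints.** For every $b\in[B]$, with $p_b=\frac{b-1/2}{B+1}$, we require
$$\mathrm{CVaR}_{b/(B+1)}(X_j)\ge\tfrac{5(b+1)}2\quad(j=1,2),\tag{7}$$
$$\mathrm{CVaR}_{p_b}(X_1)\ge\tfrac{25b^2-6}{10b-5}.\tag{8}$$

**From a witness to a solution.** Fix a witness and evaluate all affine functions at $x=\mathbb E[Z]$. Let $\Lambda_b\in[-1,1]$ be the variable $X_1-5b$ conditioned on $\Omega_{C_b}$, and put $\varepsilon_b=(\mathbb E[\Lambda_b]-\beta_b)/5$. By (5),
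$$\mathbb E[X_1\mid\text{block }b]=5b+\varepsilon_b.$$
Limits inferior are superadditive, so $X_1+X_2\le10b$ on block $b$. Hence
$$\mathbb E[X_2\mid\text{block }b]\le5b-\varepsilon_b.$$
The left side of (7) is the average of the conditional means of the first $b$ blocks. The two constraints (7) therefore give $\sum_{b'\le b}\varepsilon_{b'}\ge0$ and $\sum_{b'\le b}\varepsilon_{b'}\le0$. As this holds for every $b$, all $\varepsilon_b$ vanish. That is, $\mathbb E[\Lambda_b]=\beta_b$.

Within block $b$, the outcomes with $o<0$ have mass $\frac{2-\alpha_b}5$, and $C_b$ has mass $\frac15$. The lower half of the block in dimension 1 thus consists of these outcomes and the lowest fraction $\frac12+\alpha_b\in[\frac14,\frac34]$ of $C_b$. Using (5),
$$(b-\tfrac12)\,\mathrm{CVaR}_{p_b}(X_1)=\frac{5b^2}2+\frac15\Big(-3+\gamma_b-\frac{\beta_b}2+L_{1/2+\alpha_b}(\Lambda_b)\Big).$$
So (8) is equivalent to the first inequality in
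$$0\le\gamma_b-\tfrac{\beta_b}2+L_{1/2+\alpha_b}(\Lambda_b)\le\gamma_b-\tfrac{\beta_b}2+(\tfrac12+\alpha_b)\beta_b=\alpha_b\beta_b+\gamma_b.\tag{9}$$
Hence $x$ solves (6).

**From a solution to a witness.** Given a solution $x$, play the selector so that $\mathbb E[Z]=x$. In $C_b$, apply Proposition 1(c) with frequencies $\frac{1\pm\beta_b}2$ on the two self-loops. Then $X=(5b+\beta_b,\,5b-\beta_b)$ almost surely on $\Omega_{C_b}$. Both conditional means of block $b$ equal $5b$, so (7) holds. The second inequality of (9) is an equality, so (8) holds.

Finally, giving each constraint its own copy of its reward function makes the query simple. ∎

The same construction refutes the conjecture of [9], without any complexity assumption.

**Corollary 8.** *For every $n$ there are two satisfiable simple CVaR queries of size polynomial in $n$, each with a designated constraint $\mathrm{CVaR}_p(X_j)\ge c$, such that under every witness $\mathrm{VaR}_p(X_j)$ is*

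1. *in the first query, a rational with reduced denominator at least $2^{2^n}$;*
2. *in the second query, an algebraic number of degree $2^n$.*

*Proof.* Apply the construction to a system of equations, each written as two inequalities (6). Every solution makes all these inequalities tight. Under any witness, (9) therefore holds with equality throughout, and $\Lambda_b$ is almost surely the constant $\beta_b(x)$. The level $p_b$ falls strictly inside the mass of $C_b$, so
$$\mathrm{VaR}_{p_b}(X_1)=5b+\beta_b(x).$$

For the first query, use $x_0=\frac12$ and $x_i=x_{i-1}^2$ for $i\le n+1$. For the second, use $x_0=\frac12$ and $x_i^2=x_{i-1}$ for $i\le n$. Both systems are solvable in $[-1,1]$, and both contain an inequality with $\beta_b(x)=x_n/N$. In the first, $x_n=2^{-2^n}$. In the second, $1/x_n$ is a root of $u^{2^n}-2$, which is irreducible by Eisenstein's criterion. ∎

### 5.2 NP-hardness with two constraints

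**Theorem 9.** *For $d=2$, queries of each of the following two forms are NP-hard:*
$$\mathrm{CVaR}_{1/2}(X_1)\ge c_1\ \wedge\ \mathbb E[X_2]\ge c_2,\qquad\qquad \mathrm{CVaR}_{1/2}(X_1)\ge c_1\ \wedge\ \mathrm{CVaR}_{3/4}(X_2)\ge c_2.$$

We first express Partition by two inequalities over a deformed cube. We then realize this cube by an MDP.

Fix an instance $w_1,\dots,w_n$, and put $\delta=1/(8\sum_iw_i)$ and $M=4n$. With the convention $z_0=0$, let
$$Q=\{z\in\mathbb R^n:\ |z_i|\le1+\delta z_{i-1}\text{ for all }i\in[n]\}.$$
By induction, $|z_i|\le2$ on $Q$. For $\chi\in\{\pm1\}^n$, define the *corner* $z^\chi\in Q$ by $z^\chi_i=\chi_i(1+\delta z^\chi_{i-1})$. Then $|z_i^\chi-\chi_i|\le2\delta$, and hence
$$|w\cdot z^\chi-w\cdot\chi|\le\tfrac14.\tag{10}$$

The affine function $\psi(z)=\sum_{i=1}^n\delta^{2(n-i)}(1+2\delta z_{i-1})$ satisfies the telescoping identity
$$\psi(z)-z_n^2=\sum_{i=1}^n\delta^{2(n-i)}\big((1+\delta z_{i-1})^2-z_i^2\big).$$
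Thus $\psi(z)\ge z_n^2$ on $Q$, with equality exactly at the corners. Also $\psi\le\frac{1+4\delta}{1-\delta^2}\le2$ on $Q$. We define three more affine functions:
$$f(z)=w\cdot z-Mz_n-\psi(z),\qquad g(z)=-w\cdot z+Mz_n+\tfrac12\psi(z),\qquad h(z)=-Mz_n-\tfrac12\psi(z).$$

**Lemma 10.** *The Partition instance is solvable iff there are $z,z'\in Q$ and $\theta\in[-\frac12,\frac12]$ with*
$$G_1:=(M+z_n)z'_n+f(z)+\theta\ge0\qquad\text{and}\qquad G_2:=g(z)+h(z')-\theta\ge0.$$

*Proof.* Expanding gives
$$-2(G_1+G_2)=\big(\psi(z)-z_n^2\big)+\big(\psi(z')-z_n'^2\big)+(z_n-z'_n)^2.\tag{11}$$
All three terms on the right are non-negative. Moreover, if $z$ is a corner and $z'_n=z_n$, then $G_1=w\cdot z+\theta$.

Suppose $G_1,G_2\ge0$. By (11), we get $G_1=G_2=0$, $z'_n=z_n$, and $z=z^\chi$ for some $\chi$. So $|w\cdot z^\chi|=|\theta|\le\frac12$. By (10), the integer $w\cdot\chi$ has absolute value at most $\frac34$, and is therefore $0$.

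Conversely, suppose $w\cdot\chi=0$. Take $z=z'=z^\chi$ and $\theta=-w\cdot z^\chi$, which is admissible by (10). Then $G_1=0$, and (11) gives $G_2=0$. ∎

**The ladder.** This gadget has an entry state, states $\mathsf{choose}_i$ and $\mathsf{wait}_i$ forming *layer* $i\in[n]$, and states $\mathsf{exit}_{i,\tau}$ for $\tau\in\{-1,0,1\}$.

- The entry has one action, which leads to $\mathsf{choose}_1$ and $\mathsf{wait}_1$ with probability $\frac12$ each.
- State $\mathsf{choose}_i$ has actions $(i,1)$ and $(i,-1)$. State $\mathsf{wait}_i$ has the single action $(i,0)$.
- Action $(i,\tau)$ leads to $\mathsf{exit}_{i,\tau}$ with probability $\frac1{n-i+1}$. Conditioned on not exiting, it leads to $\mathsf{choose}_{i+1}$ with probability $\frac12+\tau\delta$, and otherwise to $\mathsf{wait}_{i+1}$.

We label $\mathsf{exit}_{i,\tau}$ by the vector $Z=2n\tau e_i$. A *unit flow* assigns non-negative values to these actions, gives value $1$ to the entry action, and is conserved at every state of every layer. The ladder is acyclic, so the unit flows are exactly the vectors of action probabilities that strategies produce in one pass. A unit flow induces a distribution on the exits. Its *point* is the mean label.

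**Lemma 11.** *The points of unit flows form exactly $Q$. In every unit flow, the actions of the layers have total value $\frac{n+1}2$.*

*Proof.* The flow through layer $i$ is always $\frac{n-i+1}n$, which gives the second claim. Let $\omega_{i,\tau}$ be the fraction of this flow that uses $(i,\tau)$. Then $\mathsf{exit}_{i,\tau}$ has probability $\omega_{i,\tau}/n$. The point $z$ therefore satisfies $z_i=2(\omega_{i,1}-\omega_{i,-1})$. Conservation in layer $i$ reads
$$\omega_{i,1}+\omega_{i,-1}=\tfrac12(1+\delta z_{i-1}),\qquad\omega_{i,0}=\tfrac12(1-\delta z_{i-1}).$$
Hence $z\in Q$. Conversely, for $z\in Q$, these equations have the non-negative solution with $\omega_{i,\pm1}=\frac14(1+\delta z_{i-1}\pm z_i)$, whose point is $z$. ∎

*Proof of Theorem 9.* Let $p=1$ for the first form and $p=\frac34$ for the second. From $s_0$, the MDP enters one of two ladders, each with probability $\frac12$. Unspecified rewards are zero.

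**The recurrent ladder.** Each exit has one action, which returns to the entry. This ladder is thus a MEC $C$. With $\ell=\frac{n+5}2$, the exit labelled $Z$ has reward
$$\ell\cdot\Big(2MZ_n,\ \frac{h(Z)}{2p-1}\Big).$$
A unit flow extended by the return actions has total value $1+\frac{n+1}2+1=\ell$. The elements of $F_C$ are exactly these extended flows divided by $\ell$. Since $h$ is affine, Lemma 11 gives
$$r(F_C)=\Big\{\Big(2Mz'_n,\ \frac{h(z')}{2p-1}\Big):z'\in Q\Big\}\subseteq[-5M,5M]^2.\tag{12}$$

**The transient ladder.** Put
$$D=5M+1+\max_Z\big(|f(Z)|+|g(Z)|\big),\qquad\kappa(Z)=\frac{M+Z_n}{2M},$$
where the maximum ranges over the labels. At every label, $\kappa(Z)\in[\frac14,\frac34]$. The exit labelled $Z$ has two actions, indexed by $\eta=\pm\frac12$. Each leads to two fresh absorbing states:

- with probability $\kappa(Z)$, to a *high* state with reward $\big(D,\ g(Z)-\eta-D\big)$;
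- with probability $1-\kappa(Z)$, to a *low* state with reward $\Big(\dfrac{f(Z)+\eta-D}{1-\kappa(Z)},\ g(Z)-\eta-D\Big)$.

In dimension 1, the low states lie below $-5M$ and the high states above $5M$. In dimension 2, all these states lie below $-5M$. The MDP is computable in polynomial time.

**Correctness.** There are no VaR constraints, so it suffices to consider strategies under which $X$ is almost surely a single point of $r(F_C)$ on $\Omega_C$. This is the MEC-constant lemma of [9], and it is also the last assertion of Lemma 13 below.

Such a strategy determines three quantities: a point $z'\in Q$ as in (12), the point $z\in Q$ of the transient ladder, and the conditional mean $\theta\in[-\frac12,\frac12]$ of $\eta$. Every such triple can be attained.

In dimension 1, the lower half of the distribution consists of the low states, which have mass $\frac{1-\kappa(z)}2$, and of mass $\frac{\kappa(z)}2$ from $C$. Hence
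$$L_{1/2}(X_1)=\tfrac12\big(f(z)+\theta-D\big)+\tfrac{\kappa(z)}2\cdot2Mz'_n=\tfrac12(G_1-D).$$
In dimension 2, the lowest mass $p$ consists of all the absorbing states and of mass $p-\frac12$ from $C$. Hence
$$L_p(X_2)=\tfrac12\big(g(z)-\theta-D\big)+\big(p-\tfrac12\big)\frac{h(z')}{2p-1}=\tfrac12(G_2-D).$$
With $c_1=-D$ and $c_2=-\frac D{2p}$, the query says exactly that $G_1\ge0$ and $G_2\ge0$. Lemma 10 completes the proof. ∎

### 5.3 NP-hardness of VaR queries

**Theorem 12.** *$\mathrm{MDP}^{\{\mathrm{VaR}\}}$ is NP-hard, even for strongly connected MDP with deterministic transitions and with all numbers written in unary.*

*Proof.* Let $\mathcal T$ be a Set Splitting instance on $[n]$. The states are the $2n$ vectors $\pm ne_i$. Every state has a deterministic action to every state, including itself, so the MDP is a single MEC $C$.

Each dimension is a linear form on $\mathbb R^n$, and the reward of a state is the value of this form at the state. For $x\in F_C$, the vector $r(x)$ lists the values of the forms at $\xi=\sum_ax_as_a$. These points $\xi$ fill exactly the ball $\|\xi\|_1\le n$, and the self-loops suffice to attain all of them. We use:

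- the forms $\xi_i$ and $-\xi_i$ for $i\in[n]$, each with the constraint $\mathrm{VaR}_{1/2}\ge1$;
- the forms $\pm\sum_{i\in T}\xi_i$ for $T\in\mathcal T$, each with the constraint $\mathrm{VaR}_{p}\ge1-|T|$, where $p=\frac1{2|\mathcal T|+1}$.

Suppose that $\chi$ splits all sets. Toss a fair coin, and realize $\xi=\chi$ or $\xi=-\chi$ by Proposition 1(c). By (3), this is a witness.

Conversely, take a witness. For each $i$, the mean payoffs of $\xi_i$ and $-\xi_i$ cannot both be at least $1$. Each is at least $1$ with probability at least $\frac12$, so almost surely one of them is. By a union bound, with positive probability all $2|\mathcal T|$ thresholds of the second kind are met as well.

Choose a run with these properties to which Lemma 2 applies. It yields a point $\xi$ with $\|\xi\|_1\le n$, with $|\xi_i|\ge1$ for all $i$, and with $|\sum_{i\in T}\xi_i|<|T|$ for all $T$. Thus $\xi\in\{\pm1\}^n$, and $\xi$ splits every set. ∎

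### 5.4 Strategies and upper bounds

The programs in [5, 9] have one recurrent flow for each subset of the VaR constraints. We show that $m+1$ flows per MEC are enough.

Call a strategy *$n$-modal* if it has the following form. It follows a transient flow until it stops in some MEC $C$. It then draws one of $n$ points $x\in F_C$, according to a distribution that depends only on $C$, and realizes this point by Proposition 1(c).

**Lemma 13.** *If a query with $m$ constraints has a witness, then it has an $(m+1)$-modal witness. If it has no VaR constraints, then it has a $1$-modal witness.*

*Proof.* Fix a witness $\sigma$. For each constraint $l$, with parameters $j,p,c$, define a non-decreasing function $\varphi_l:\mathbb R^d\to\mathbb R$ by
$$\varphi_l(v)=\begin{cases}v_j-c&\text{for expectation,}\\ \mathbb 1[v_j\ge c]-(1-p)&\text{for VaR,}\\ t_l-\frac1p(t_l-v_j)^+-c&\text{for CVaR,}\end{cases}$$
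where $t_l$ is $\mathrm{VaR}_p(X_j)$ under $\sigma$. By (3) and (4), $\sigma$ satisfies $\mathbb E[\varphi_l(X)]\ge0$ for all $l$, and every strategy that satisfies these inequalities is a witness.

Let $V(v)$ be the set of VaR constraints whose threshold is met by $v$, meaning $v_j\ge c$. Split each $\Omega_C$ into cells according to $V(X)$, and let $W\subseteq\Omega_C$ be a cell of positive probability. The downward closure of $r(F_C)$ is closed and convex. By Lemma 2, it therefore contains $\mathbb E[X\mid W]$. Choose $x_W\in F_C$ with $r(x_W)\ge\mathbb E[X\mid W]$. We claim that
$$\varphi_l(r(x_W))\ge\mathbb E[\varphi_l(X)\mid W]\qquad\text{for all }l.\tag{13}$$
For expectation and CVaR, $\varphi_l$ is concave and non-decreasing, so Jensen's inequality applies. For VaR there are two cases. If the threshold is met throughout $W$, then $r(x_W)$ meets it too. Otherwise it is met nowhere on $W$, and the right side of (13) is the minimum of $\varphi_l$.

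For each $C$ with $\mathbb P[\Omega_C]>0$, consider the convex combination
$$\sum_W\mathbb P[W\mid\Omega_C]\cdot\big(\varphi_l(r(x_W))\big)_{l\in[m]}\in\mathbb R^m.$$
By Carathéodory's theorem, it equals a convex combination of at most $m+1$ of the same vectors.

By Proposition 1, we can stop in each $C$ with probability $\mathbb P[\Omega_C]$ and then draw $x_W$ with the new weights. By (13), this strategy satisfies $\mathbb E[\varphi_l(X)]\ge0$ for all $l$. Without VaR constraints there is only one cell per MEC. ∎

A *mode* is a pair $\mu=(C_\mu,V_\mu)$ of a MEC and a set of VaR constraints. Let $\mathcal M$ be a list of modes, with repetitions allowed, and let $t\in\mathbb R^k$. The linear program $\mathrm{LP}(\mathcal M,t)$ has non-negative variables $y_a$, $y_s$, $x_{\mu,a}$ for $a\in C_\mu$, and $u_{\mu,l}$ for each CVaR constraint $l$. Writing $|x_\mu|=\sum_ax_{\mu,a}$, its constraints are as follows.

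1. *Transient flow:* $y$ is a transient flow.
2. *Switching:* $\sum_{s\in C}y_s=\sum_{\mu:\,C_\mu=C}|x_\mu|$ for each MEC $C$.
3. *Recurrent flow:* each $x_\mu$ satisfies (1) for $C_\mu$.
4. *Expectation:* for each constraint $\mathbb E[X_j]\ge c$, we require $\sum_\mu r_j(x_\mu)\ge c$.
5. *VaR:* for each constraint $l$ of the form $\mathrm{VaR}_p(X_j)\ge c$, we require
$$r_j(x_\mu)\ge c\,|x_\mu|\ \text{ whenever } l\in V_\mu,\qquad\sum_{\mu:\,l\in V_\mu}|x_\mu|\ge1-p.$$
6. *CVaR:* for each constraint $l$ of the form $\mathrm{CVaR}_p(X_j)\ge c$, we require
$$u_{\mu,l}\ge t_l\,|x_\mu|-r_j(x_\mu)\ \text{ for all }\mu,\qquad t_l-\tfrac1p\sum_\mu u_{\mu,l}\ge c.$$

Let $R$ be the largest absolute value of a reward. Let $\mathcal M_{\rm all}$ list all pairs $(C,V(v))$ with $v\in\mathbb R^d$. It has at most $(m+1)^d$ entries per MEC, since $V(v)$ depends only on the position of each $v_j$ among the thresholds.

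**Lemma 14.** *If some $\mathrm{LP}(\mathcal M,t)$ is feasible, then the query has a witness. If the query has a witness, then there are $t\in[-R,R]^k$ and a list $\mathcal M$ with $m+1$ modes per MEC such that $\mathrm{LP}(\mathcal M,t)$ and $\mathrm{LP}(\mathcal M_{\rm all},t)$ are both feasible.*

*Proof.* Given a solution, follow $y$ until stopping in a MEC $C$. Draw a mode $\mu$ of $C$ with probability proportional to $|x_\mu|$, and realize $x_\mu/|x_\mu|\in F_C$. Overall, mode $\mu$ is drawn with probability $|x_\mu|$, and it yields $X=r(x_\mu)/|x_\mu|$. Items 4 and 5 give the expectation and VaR constraints. For CVaR,
$$\mathbb E[(t_l-X_j)^+]=\sum_\mu\big(t_l|x_\mu|-r_j(x_\mu)\big)^+\le\sum_\mu u_{\mu,l},$$
so item 6 and (4) apply.

Conversely, take an $(m+1)$-modal witness and its transient flow. For each of its points $x\in F_C$, create the mode $\mu=(C,V(r(x)))$. Let $x_\mu$ be $x$ times the overall probability of drawing it. Let $t$ consist of the witness's VaRs at the levels of the CVaR constraints, and put $u_{\mu,l}=(t_l|x_\mu|-r_j(x_\mu))^+$. By (3) and (4), this is a solution.

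Adding up the variables of equal modes preserves all constraints, and so does adding modes whose variables are zero. This gives a solution for $\mathcal M_{\rm all}$. ∎

**Theorem 15.** *The problem is in $\exists\mathbb R$. For every fixed $k$ it is in NP. For $k=0$ and fixed $d$ it is in P.*

*Proof.* For the first claim, take $m+1$ modes per MEC and treat $t$ as a vector of variables. Encode $l\in V_\mu$ by a variable $b_{\mu,l}$ with $b_{\mu,l}^2=b_{\mu,l}$. Item 5 becomes
$$b_{\mu,l}\big(r_j(x_\mu)-c|x_\mu|\big)\ge0,\qquad\sum_\mu b_{\mu,l}|x_\mu|\ge1-p.$$
The result is a polynomial-size system of polynomial inequalities. By Lemma 14, it is solvable iff a witness exists.

Now let $k$ be fixed. Guess a list with $m+1$ modes per MEC. With slack variables, the program takes the form $H(t)\xi=q(t)$, $\xi\ge0$, where the entries of $H$ and $q$ are affine in $t$. If it is feasible for some $t$, then it has a basic solution for that $t$. That is, there are a row set $I$ and a column set $J$ such that $H_{IJ}(t)$ is square and non-singular, $\xi_J=H_{IJ}(t)^{-1}q_I(t)$, and $\xi$ vanishes outside $J$.

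Guess $I$ and $J$. By Cramer's rule, $\xi_j=P_j(t)/P(t)$ for $j\in J$, where $P=\det H_{IJ}$. These determinants are polynomials of degree at most $|J|$ in $k$ variables. Since $k$ is fixed, they can be computed in polynomial time by interpolation. It remains to decide whether some $t\in\mathbb R^k$ satisfies
$$P(t)\ne0,\qquad P(t)P_j(t)\ge0\ \ (j\in J),\qquad\sum_{j\in J}H_{ij}(t)P_j(t)=q_i(t)P(t)\ \ \text{for every row }i.$$
This sentence has a fixed number of variables, so it can be decided in polynomial time [17]. Any such $t$ gives a feasible program, and hence a witness.

For $k=0$ and fixed $d$, the program for $\mathcal M_{\rm all}$ has polynomial size and no parameter. ∎

*Proof of Theorem 4.* The upper bounds are Proposition 5 and Theorem 15. Simple queries have $k\le d$, so they are in NP when $d$ is fixed. The lower bounds are Theorems 6, 7, 9 and 12. They extend to larger $d$ and $k$ by adding unused dimensions and trivially true constraints. ∎

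For fixed $d$ and $k$, hardness arises only at high precision.

**Corollary 16.** *Fix $d$ and $k$. Given a query and a rational $\varepsilon>0$, one can do one of the following in time polynomial in the input size and $R/\varepsilon$:*

- *correctly report that there is no witness; or*
- *compute the flows of a strategy that meets all expectation and VaR constraints exactly, and all CVaR constraints up to $\varepsilon$.*

*Proof.* Lower each CVaR threshold by $\varepsilon$, and solve $\mathrm{LP}(\mathcal M_{\rm all},t)$ for all $t\in(\varepsilon\mathbb Z\cap[-R-\varepsilon,R])^k$. By Lemma 14, any solution describes a strategy as required.

If the original query has a witness, take its solution from Lemma 14 and round $t$ down to the grid. The first inequality of item 6 is preserved, and the left side of the second drops by at most $\varepsilon$. So one of the programs is feasible. ∎

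## 6 Conclusion

Each multi-dimensional mean-payoff problem left open in [9] is complete for NP or for $\exists\mathbb R$. The table compares the bounds for simple queries.

| Constraint types | Previous bounds [5, 9, 16] | This paper | Fixed $d\ge2$ |
|---|---|---|---|
| VaR, with or without $\mathbb E$ | in EXP | NP-complete | P (known) |
| CVaR, with or without $\mathbb E$ | NP-hard, in PSPACE | $\exists\mathbb R$-complete | NP-complete |
| VaR and CVaR, with or without $\mathbb E$ | NP-hard, in EXPSPACE | $\exists\mathbb R$-complete | NP-complete |

The conjectured size bound on VaRs fails. CVaR queries are not in NP unless $\mathrm{NP}=\exists\mathbb R$, and no algorithm for them is exponential only in the dimension unless $\mathrm P=\mathrm{NP}$. Under these assumptions, mean payoff is harder than weighted reachability, which is in NP, and in P for simple queries of fixed dimension [9]. Additive approximation of simple queries remains efficient in every fixed dimension.
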